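\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introP}{$P_2$-inequality}
\newtheorem*{introN}{Stable log Noether inequality}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\ko}{\mathcal{O}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Xsing}{X_{\mathrm{sing}}}
\DeclareMathOperator{\Bs}{Bs}

\title[Inequalities for Gorenstein stable log surfaces]{Short proofs of the inequalities for Gorenstein stable log surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the stable log Noether inequality and the $P_2$-inequality of Liu and Rollenske, including the statements on strictness. The first comes from restricting a linear system to a maximal zero set, the second from an identity. Neither needs the singularities to be semi-log-canonical.
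\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Noether's inequality $p_g\leq \frac12K^2+2$ and the positivity of $\chi(\ko)$ are among the oldest constraints on minimal surfaces of general type. Both fail for the stable surfaces introduced by Koll\'ar and Shepherd-Barron \cite{KSB88} to compactify the moduli space. For Gorenstein stable log surfaces (Definition~\ref{def: log surface}), Liu and Rollenske \cite{LR16} found the following replacements.

\begin{introP}[Theorem~\ref{thm: P2}]
Every Gorenstein stable log surface $(X,\Delta)$ satisfies
\[\chi(\omega_X(\Delta))=\chi(\ko_X(-\Delta))\geq-(K_X+\Delta)^2.\]
The bound is attained exactly when $\Delta=0$ and $P_2(X)=0$.
\end{introP}

\begin{introN}[Theorem~\ref{thm: noether}, Corollary~\ref{cor: noether}]
Every connected Gorenstein stable log surface $(X,\Delta)$ satisfies
\[p_g(X,\Delta)\leq(K_X+\Delta)^2+2\quad\text{and}\quad\chi(\omega_X(\Delta))\leq(K_X+\Delta)^2+2.\]
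For $\Delta=0$ one even has $p_g(X)\leq K_X^2+1$.
\end{introN}

We prove both results anew. The main point is a piece of linear algebra: in a space of sections of a line bundle, a non-zero section with maximal zero set is determined up to a scalar by that set. So restriction to this set, with its \emph{reduced} structure, lowers the dimension of the space by exactly one. The resulting induction is insensitive to singularities, to fixed components and to the dimension of the image of the associated map. It gives the Noether inequality, and also its strict form if there is a base point. If there is none, strictness follows by multiplying sections on a canonical curve. The $P_2$-inequality is read off from the identity
\[\chi(\omega_X(\Delta))+(K_X+\Delta)^2=h^0(X,2K_X+\Delta)+(K_X+\Delta)\Delta.\]

Here is how these arguments relate to earlier ones.
\begin{description}
\item[The original proofs] In \cite{LR16} the Noether inequality is deduced from results of Sakai and Tsunoda--Zhang on normal pairs \cite{Sak80,TZ92}, including the list of extremal pairs. This is followed by estimates for residue maps and an induction over the components of a semi-resolution, which keeps track of the geometry in the case of equality. The $P_2$-inequality is obtained from Riemann--Roch, a vanishing theorem, and a bound on the genus of $\Delta$ which uses the hat transform and the classification of slc singularities. We keep two ideas: adding one component at a time, and using vanishing to turn an Euler characteristic into a dimension.
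\item[Polarised varieties] For an ample line bundle $L$ on an irreducible variety of dimension $n$, Fujita proved $\dim\Bs|L|<L^n+n-h^0(L)$; see \cite{Fuj75} and \cite[Ch.~I, (4.2)]{Fuj90}. Proposition~\ref{prop: key} is a version of this inequality for reducible schemes, and its form and the induction on the dimension are modelled on his work. We do not assume his theorem. Allowing reducible schemes is precisely what makes the induction short. For reducible schemes and very ample $L$ the bound is classical, see \cite{Xam81}.
\item[Demi-normal schemes] The work closest to ours is that of J.~Chen and Y.~Chen \cite{CC17}, who show $h^0(L)\leq L^n+n$ on connected polarised demi-normal schemes. This gives the simplest earlier proof known to us of the non-strict Noether inequality. It takes as input Fujita's inequality and his theorems on ladders and on varieties of $\Delta$-genus zero, and it estimates the restriction maps on a resolution of the singularities and of the base locus. The proof below needs none of these.
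\end{description}
The remark on maximal zero sets is familiar from the theory of matroids and linear codes, where it is stated for vectors of minimal support. We have not seen it applied to the present problem.

Besides standard facts on intersection numbers, Serre duality and Riemann--Roch on curves, the Noether inequality uses only Bertini's theorem and the connectedness of ample divisors. The $P_2$-inequality uses Mumford's vanishing theorem for normal surfaces. We do not revisit the description of the surfaces on or next to the Noether line, for which see \cite{LR16,Che18}.

\subsection{Notations and conventions}
All schemes are projective over $\IC$.
\begin{itemize}
\item A surface is a non-empty reduced scheme of pure dimension two.
\item Irreducible components and zero sets carry the reduced structure, and $\dim\emptyset=-1$.
\item For a subspace $V\subset H^0(Y,L)$ we write $\Bs V$ for the set of common zeros of its elements. In particular $\Bs V=Y$ if $V=0$. The image of $V$ under restriction to a closed subscheme $Z$ is denoted by $V|_Z$.
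\end{itemize}

\section{Preliminaries}

\subsection{Stable log surfaces}
We follow \cite[Ch.~5]{Kol13}. A surface $X$ is \emph{demi-normal} if it is $S_2$ and, outside a finite set, is smooth or has double normal crossings. Let $\pi\colon\bar X\to X$ be its normalisation, $D\subset X$ the double curve, and $\bar D^\nu$ the normalisation of the curve $\bar D\subset\bar X$ over $D$. Exchanging the two branches along $D$ defines an involution $\tau$ of $\bar D^\nu$ over $X$.

\begin{defin}\label{def: log surface}
A \emph{log surface} $(X,\Delta)$ is a demi-normal surface $X$ with a reduced, possibly empty, curve $\Delta$ having no component in common with $D$. It is a \emph{Gorenstein stable log surface} if $K_X+\Delta$ is an ample Cartier divisor and the pair is semi-log-canonical. We put $p_g(X,\Delta)=h^0(X,\omega_X(\Delta))$, $p_g(X)=p_g(X,0)$ and $P_2(X)=h^0(X,2K_X)$.
\end{defin}

Here $\ko_X(-\Delta)$ is the ideal sheaf of $\Delta$, and $\omega_X(\Delta)=\mathcal{H}om(\ko_X(-\Delta),\omega_X)$. The semi-log-canonical condition will play no role.

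\subsection{Duality}
An $S_2$ surface is Cohen--Macaulay, so $h^i(X,N)=h^{2-i}(X,\omega_X\otimes N^{-1})$ for every line bundle $N$ \cite[III.7.7]{Har77}. If $(X,\Delta)$ is a log surface and $L=\omega_X(\Delta)$ is a line bundle, then
\begin{equation}\label{eq: omega}
\omega_X\cong L\otimes\ko_X(-\Delta).
\end{equation}
Indeed, the evaluation map from right to left is an isomorphism outside the finite set $\Delta\cap\Xsing$, and both sides are $S_2$. For $\ko_X(-\Delta)$ the latter holds because, at closed points of $\Delta$, the sheaves $\ko_X$ and $\ko_\Delta$ have depth two and one respectively.

\section{Duality and the \texorpdfstring{$P_2$}{P2}-inequality}

Mumford proved that $H^1(S,A^{-1})=0$ for an ample line bundle $A$ on a normal complex projective surface $S$ \cite[Thm.~2]{Mum67}. The extension we need is known (compare \cite{AJ89,LR14}); we include the short reduction.

\begin{lem}\label{lem: vanishing}
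If $L$ is an ample line bundle on a demi-normal surface $X$, then $H^i(X,L^{-1})=0$ for $i=0,1$.
\end{lem}
\begin{proof}
Let $\rho\colon\bar D^\nu\to X$ be the natural finite map, and consider the $\ko_X$-linear map
\[\pi_*\ko_{\bar X}\to\rho_*\ko_{\bar D^\nu},\qquad f\mapsto f|_{\bar D^\nu}-\tau^*(f|_{\bar D^\nu}).\]
Its kernel is $\ko_X$: a function whose values on the two branches agree is regular at the smooth and normal crossing points of $X$, hence everywhere by $S_2$. So $Q=\pi_*\ko_{\bar X}/\ko_X$ is a subsheaf of $\rho_*\ko_{\bar D^\nu}$, and $H^0(X,Q\otimes L^{-1})=0$ because $\rho^*L$ is ample. Thus for $i=0,1$ the group $H^i(X,L^{-1})$ injects into $H^i(\bar X,\pi^*L^{-1})$. The latter vanishes by ampleness for $i=0$ and by Mumford's theorem for $i=1$.
\end{proof}

\begin{thm}[$P_2$-inequality]\label{thm: P2}
If $(X,\Delta)$ is a log surface with $K_X+\Delta$ ample and Cartier, then $\chi(\omega_X(\Delta))=\chi(\ko_X(-\Delta))$ and
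\begin{equation}\label{eq: identity}
\chi(\omega_X(\Delta))+(K_X+\Delta)^2=h^0(X,2K_X+\Delta)+(K_X+\Delta)\Delta.
\end{equation}
In particular $\chi(\omega_X(\Delta))\geq-(K_X+\Delta)^2$, with equality exactly when $\Delta=0$ and $P_2(X)=0$.
\end{thm}
\begin{proof}
Put $L=\omega_X(\Delta)$. Duality and \eqref{eq: omega} give $\chi(L)=\chi(\ko_X(-\Delta))$ and $\chi(\ko_X)=\chi(L\otimes\ko_X(-\Delta))$. Hence the ideal sequence of $\Delta$ and its twist by $L$ yield
\[\chi(\ko_\Delta)=\chi(\ko_X)-\chi(L),\qquad\chi(L|_\Delta)=\chi(L)-\chi(\ko_X).\]
By Riemann--Roch on $\Delta$, the difference of these equations is
\[L\Delta=2\chi(L)-2\chi(\ko_X).\]
On the other hand $m\mapsto\chi(L^{\otimes m})$ is a quadratic polynomial with leading coefficient $\frac12L^2$, so
\[L^2=\chi(L)-2\chi(\ko_X)+\chi(L^{-1}).\]
Together these give $\chi(L)+L^2=\chi(L^{-1})+L\Delta$. By Lemma~\ref{lem: vanishing} and duality, $\chi(L^{-1})=h^0(X,\omega_X\otimes L)$, which proves \eqref{eq: identity}. The last assertion follows because $L\Delta>0$ whenever $\Delta\neq0$.
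\end{proof}

\section{Noether inequality}

This section is independent of the previous one.

\begin{thm}[Stable log Noether inequality]\label{thm: noether}
If $(X,\Delta)$ is a connected log surface with $K_X+\Delta$ ample and Cartier, then
\[p_g(X,\Delta)\leq(K_X+\Delta)^2+2.\]
If moreover $\Delta=0$, then $p_g(X)\leq K_X^2+1$.
\end{thm}

\begin{rem}
Both bounds are attained, see Example~\ref{ex: sharp}. The Cartier hypothesis is essential: Liu constructed stable log surfaces with $(K_X+\Delta)^2=\frac{25}{84}p_g(X,\Delta)$ and $p_g(X,\Delta)$ arbitrarily large \cite{Liu17}.
\end{rem}

\begin{cor}\label{cor: noether}
Under the same hypotheses, $\chi(\omega_X(\Delta))\leq(K_X+\Delta)^2+2$.
\end{cor}
\begin{proof}
By duality and \eqref{eq: omega} we have $\chi(\omega_X(\Delta))\leq p_g(X,\Delta)+h^0(X,\ko_X(-\Delta))$. The last term is $0$ for $\Delta\neq0$ and $1$ for $\Delta=0$, so the two bounds of the theorem cover the two cases.
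\end{proof}

\subsection{Set-up for the proof}
Let $Y$ be a non-empty reduced scheme of pure dimension $n$ and $L$ an ample line bundle on $Y$. We write $\deg Y=L^n\cdot Y$; for $n=0$ this is the number of points. The degree is the sum of the degrees of the irreducible components, each of which is a positive integer.

We call $Y$ \emph{connected in codimension one} if $\dim(Y'\cap Y'')=n-1$ whenever its components are divided into two non-empty groups with unions $Y'$ and $Y''$. This is no condition for $n=0$, and it means connected for $n=1$. Starting from any component $Y_1$, we can then number the components so that
\begin{equation}\label{eq: order}
\dim\bigl(Y_i\cap(Y_1\cup\dots\cup Y_{i-1})\bigr)=n-1\qquad(i\geq2).
\end{equation}
We use three standard facts.
\begin{enumerate}
\item[(a)] \emph{If $Y$ is irreducible and $n\geq1$, the zero set $Z$ of a non-zero section of $L$ is non-empty of pure dimension $n-1$, and $\deg Z\leq\deg Y$.} Indeed, $\deg Y=\sum m_j\deg Z_j$, where $m_j\geq1$ is the order of the section along the component $Z_j$ of $Z$. In particular $Z$ has at most $\deg Y$ components.
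\item[(b)] \emph{If moreover $n=2$, then $Z$ is connected.} It is the image of the support of an effective ample divisor on the normalisation of $Y$, and that support is connected by \cite[III.7.9]{Har77}.
\item[(c)] \emph{A connected $S_2$ surface is connected in codimension one} \cite{Har62}. If $Y'\cap Y''$ were finite, the function equal to $0$ on $Y'\setminus Y''$ and to $1$ on $Y''\setminus Y'$ would extend by $S_2$ to a non-constant regular function on $Y$.
\end{enumerate}

\subsection{Linear systems and their base loci}

\begin{prop}\label{prop: key}
Let $(Y,L)$ be as above, with $Y$ connected in codimension one and $n\leq2$. Then every subspace $V\subset H^0(Y,L)$ satisfies
\[\dim V+\dim\Bs V\leq\deg Y+n-1.\]
\end{prop}
\begin{proof}
We use induction on $n$, treating the irreducible case first in each dimension.

\smallskip
\noindent\textbf{Case 1: $Y$ is irreducible.}
For $V=0$ the claim is $\deg Y\geq1$. For $n=0$ and $V\neq0$ both sides are zero. So let $n\geq1$ and $V\neq0$. By (a) we can choose a non-zero $s\in V$ whose zero set $Z$ has the largest possible number of irreducible components.

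Suppose that $t\in V$ vanishes on $Z$. Pick a point $y\notin Z$ and $\lambda\in\IC$ such that $t-\lambda s$ vanishes at $y$. If $t-\lambda s$ were non-zero, its zero set would have pure dimension $n-1$ and contain $Z\cup\{y\}$, so it would have more components than $Z$. Therefore $t=\lambda s$, and we conclude
\[\dim V|_Z=\dim V-1.\]
Moreover $\Bs(V|_Z)=\Bs V$, because $\Bs V\subset Z$. Finally, $Z$ is connected in codimension one, trivially for $n=1$ and by (b) for $n=2$. The induction hypothesis and (a) give
\[\dim V-1+\dim\Bs V\leq\deg Z+n-2\leq\deg Y+n-2.\]

\noindent\textbf{Case 2: $Y$ is reducible.}
Choose a component $Y_1$ with $\dim(Y_1\cap\Bs V)=\dim\Bs V$ and number the others as in \eqref{eq: order}. Put $V_1=V|_{Y_1}$ and
\[V_i=\{\,s|_{Y_i} : s\in V\text{ vanishes on }Y_1\cup\dots\cup Y_{i-1}\,\}\qquad(i\geq2).\]
These are the successive quotients of a filtration of $V$, which ends with $0$ because $Y$ is reduced. So $\dim V=\sum_i\dim V_i$. We have $\dim\Bs V_1=\dim\Bs V$ by the choice of $Y_1$, and $\dim\Bs V_i\geq n-1$ for $i\geq2$ by \eqref{eq: order}. Thus Case~1 gives
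\[\dim V_1+\dim\Bs V\leq\deg Y_1+n-1,\qquad\dim V_i\leq\deg Y_i\quad(i\geq2).\]
The sum of these inequalities is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: noether}}
Put $L=\omega_X(\Delta)$, $d=(K_X+\Delta)^2$ and $V=H^0(X,L)$. By (c), Proposition~\ref{prop: key} applies to $X$ and gives
\[p_g(X,\Delta)\leq d+1-\dim\Bs V\leq d+2.\]
This proves the first assertion, and also the second if $\Bs V\neq\emptyset$.

Assume now that $\Delta=0$ and $\Bs V=\emptyset$, and let $C\in|K_X|$ be general. It is a Cartier divisor meeting $\Xsing$ in a finite set, and it is smooth elsewhere by Bertini's theorem. Being Cohen--Macaulay and generically reduced, $C$ is reduced. It is also connected. To see this, number the components $X_i$ of $X$ as in \eqref{eq: order}. Each $C\cap X_i$ is connected by (b), and for $i\geq2$ it meets the one-dimensional set $X_i\cap(X_1\cup\dots\cup X_{i-1})$ because $C$ is ample.

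Thus $h^0(C,\ko_C)=1$. By adjunction $\omega_C\cong L^{\otimes2}|_C$ has degree $2d$, so Riemann--Roch and duality on $C$ give
\[h^0(C,\omega_C)=d+1.\]
The space $W=V|_C$ has no base points, and $\dim W=p_g(X)-1$ because $h^0(X,\ko_X)=1$. Choose $u\in W$ that does not vanish identically on any component of $C$. As $L$ is ample, $u$ has a zero $x$; choose $v\in W$ with $v(x)\neq0$. Multiplication by $u$ embeds $W$ into $H^0(C,\omega_C)$. The image does not contain $v^2$, since all its elements vanish at $x$. Hence $p_g(X)-1<d+1$, that is, $p_g(X)\leq d+1$.\qed

\begin{rem}
Proposition~\ref{prop: key} holds in every dimension and over every algebraically closed field. The assumption $n\leq2$ served only to show that $Z$ is connected in codimension one. By Grothendieck's connectedness theorem \cite[Exp.~XIII, \S2]{SGA2}, every hyperplane section of an irreducible projective variety has this property, and $Z$ is such a section in the embedding given by a high power of $L$. With this in place of (b), the same proof recovers the inequalities of Fujita and of Chen--Chen quoted in the introduction.
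\end{rem}

\section{Examples}

\begin{exam}[Sharpness]\label{ex: sharp}
The plane with a smooth quartic as boundary has $(K_X+\Delta)^2=1$ and $p_g(X,\Delta)=3$. Without boundary, classical surfaces attain the bound in both cases of the proof. A general hypersurface of degree $10$ in $\IP(1,1,2,5)$ has $K_X^2=1$, $p_g(X)=2$ and one canonical base point. A double plane branched over a smooth octic has $K_X^2=2$, $p_g(X)=3$ and none.
\end{exam}

\begin{exam}[The choice of the section matters]
Let $V=H^0(\IP^1,\ko(d))$ with $d\geq2$. Restriction to the zero set of $x_0^d$ has a kernel of dimension $d$. The proof of Proposition~\ref{prop: key} picks instead a form with $d$ distinct zeros, for which the kernel has dimension one.
\end{exam}

\begin{exam}[Connectedness alone is not enough]
Two planes in $\IP^4$ meeting in a point form a connected surface $Y$ with $h^0(Y,\ko_Y(1))=5>\deg Y+2$. So Proposition~\ref{prop: key} needs connectedness in codimension one, which for log surfaces is supplied by $S_2$.
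\end{exam}

\end{document}
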